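# Optimal subgeometric rates of convergence of Markov processes in the Wasserstein metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of convergence in the Wasserstein metric that is implied by a subgeometric drift condition $PV\le V-\varphi\circ V+K$ and a $d$-small level set. The classical total variation rate holds for all such chains if and only if $\varphi(v)=O(v/\log v)$. Otherwise it must be corrected by a logarithmic time delay, and we find the critical constant in this delay. Analogous results are proved in continuous time. This sharpens theorems of Butkovsky, of Durmus, Fort and Moulines, and of Kulik. As an application, we improve the polynomial convergence rate for stochastic delay equations.

## 1. Introduction

This paper concerns the speed at which a Markov process, not necessarily irreducible, approaches its invariant measure. We work under the hypotheses of Butkovsky [2], slightly weakened, and prove upper bounds in the Wasserstein metric together with matching lower bounds.

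Suppose that $PV\le V-\varphi\circ V+K$ with $\varphi$ concave and sublinear, and put
$$H_0(v):=\int_1^v\frac{du}{\varphi(u)},\qquad r_0:=\varphi\circ H_0^{-1}.$$
For irreducible aperiodic chains with small level sets, Douc, Fort, Moulines and Soulier [5] showed that the total variation distance to equilibrium is $o(1/r_0(n))$. Douc, Fort and Guillin [4] treated continuous time.

Many infinite-dimensional processes have no useful small sets. For them Hairer, Mattingly and Scheutzow [8] introduced $d$-small sets and proved exponential convergence in the Wasserstein metric when $\varphi$ is linear. Butkovsky [2] extended this to concave $\varphi$, in discrete and continuous time. His bound has order $r_0(C_2n)^{-(1-\varepsilon)}$, where $\varepsilon>0$ is arbitrary and $C_2>0$ depends on $\varepsilon$. Kulik [9] obtained the same rate for distance-like functions; see also [3, Proposition 2.1].

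In discrete time, the best bounds we know of under these hypotheses are those of Durmus, Fort and Moulines [6, Theorem 3]. They reach the order $1/r_0(n)$ for logarithmic and polynomial $\varphi$. For $\varphi(v)=v/(\log v)^\kappa$ they give $r_0(n)^{-(1-\varepsilon)}$, and the authors point out the remaining gap to the total variation rate. Explicit bounds under a different, contractive, drift condition are given in [10]. Lower bounds for irreducible processes can be found in [1, 12].

We show that this gap can be closed exactly when $\varphi(v)=O(v/\log v)$. In general, a chain comes within $O(1/\varphi(v))$ of equilibrium by the time
$$H_0(v)+c\log\varphi(v)$$
for every $c>1/\gamma-1/2$, where $\gamma$ measures the contraction of nearby points (Theorem 2.1). If $\varphi(v)=O(v/\log v)$, the second term changes the rate only by a bounded factor. For every other $\varphi$, the statement fails for each $c<1/\gamma-1/2$ (Theorem 2.3). In particular, the rate of [5] is in general false in the Wasserstein metric.

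In continuous time the critical constant is $1/\gamma$ if the metric is contracting at all times (Theorem 2.5). That theorem needs just one $d$-small level set at one time, whereas [2, 9] require all level sets to be $d$-small at a common time. We apply it to stochastic delay equations and replace the factor $t^\varepsilon$ in the polynomial rate of [2] by a power of $\log t$.

Section 2 states the results, Section 3 gives examples and applications, and Section 4 contains the proofs.

## 2. Main results

Let $P$ be a Markov kernel on a metric space $(E,d)$ with its Borel $\sigma$-field. The Wasserstein distance $W_d(\nu_1,\nu_2)$ is the infimum of $\int d(x,y)\,\alpha(dx,dy)$ over all couplings $\alpha$ of $\nu_1$ and $\nu_2$. For $V\colon E\to[0,\infty)$ we write
$$D_n(x,y):=W_d(P^n(x,\cdot),P^n(y,\cdot)),\qquad L_R:=\{(x,y):V(x)+V(y)\le R\}.$$
The set $L_R$ is *$d$-small for $P^\ell$* if $D_\ell\le(1-\rho)d$ on $L_R$ for some $\rho\in(0,1)$.

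A function $\varphi\colon\mathbb R_+\to\mathbb R_+$ is *admissible* if it is continuous, concave, differentiable on $(0,\infty)$, and satisfies $\varphi(0)=0$, $\varphi(v)\to\infty$ and $\varphi'(v)\to0$ as $v\to\infty$. The last requirement excludes only the geometric case. For $c\in\mathbb R$, $v\ge1$ and $t\ge0$ define
$$H_c(v):=\int_1^v\frac{1+c\varphi'(u)}{\varphi(u)}\,du=H_0(v)+c\log\frac{\varphi(v)}{\varphi(1)},$$
$$G_c(t):=\max\{v\ge1:H_c(v)\le t\},\qquad r_c(t):=\varphi(G_c(t)).$$
The function $H_c$ is eventually strictly increasing and tends to infinity, so $H_c(G_c(t))=t$. Finally, let
$$\Lambda:=\limsup_{v\to\infty}\frac{\varphi(v)\log v}{v}\in[0,\infty].$$

**Definition.** Given $V$, $\varphi$ and $K\ge 0$, put $\theta_R:=1-2K/\varphi(R)$. The *local contraction exponent* $\gamma$ is the supremum of $\theta_R\,\ell^{-1}\log(1/\lambda)$ over all $R>\varphi^{-1}(2K)$, integers $\ell\ge1$, $\lambda\in(0,1)$ and $\eta>0$ such that
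$$D_\ell(x,y)\le\lambda\, d(x,y)\quad\text{whenever }(x,y)\in L_R\text{ and }d(x,y)<\eta.\tag{2.1}$$

**Theorem 2.1.** *Let $V\colon E\to[0,\infty)$ be measurable, and assume the following.*

1. *$PV\le V-\varphi\circ V+K$ for an admissible $\varphi$ and some $K\ge0$.*
2. *$(E,d)$ is complete and separable.*
3. *$D_1\le d\le1$.*
4. *$L_R$ is $d$-small for $P^\ell$, for some $R>\varphi^{-1}(2K)$ and $\ell\ge1$.*

*Then $\gamma\in(0,\infty]$, there is a unique invariant probability measure $\pi$, and $\pi(\varphi\circ V)\le K$. For every $c>1/\gamma-1/2$ there is a constant $C$ such that*
$$W_d(P^n(x,\cdot),\pi)\le C\Big(1\wedge\frac{V(x)}{G_c(n)}\Big)+\frac C{r_c(n)}\le C\,\frac{1+\varphi(V(x))}{r_c(n)}\tag{2.2}$$
*for all $x\in E$ and $n\in\mathbb Z_+$. If $\Lambda<\infty$, then (2.2) holds with $c=0$. If $\Lambda=0$, then moreover $r_0(n)W_d(P^n(x,\cdot),\pi)\to0$ for every $x$.*

**Remark 2.2.** For $\ell=1$, conditions (1)–(4) are those of [2, Theorem 2.1]. Sets of order $\ell>1$ were already allowed in [6]. Condition (4) gives the explicit bound $\gamma\ge\theta_R\ell^{-1}|\log(1-\rho)|$. If $D_1\le\lambda d$ on $\{d<1\}$, as is assumed in [8], then $\gamma\ge\log(1/\lambda)$. For the discrete metric, $\gamma=\infty$.

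*Sketch of the proof.* We run two coupled copies of the chain. An accuracy of $1/\varphi(v)$ requires a number of contractions proportional to $\log\varphi(v)$. These take time $\gamma^{-1}\log\varphi(v)$, unless the pair makes a long excursion from $L_R$. We control excursions by a time-dependent Lyapunov function whose clock is moved back at each contraction and forward at all other steps. The term $-1/2$ appears because the recursion $v\mapsto v-\varphi(v)$ descends slightly faster than the flow $\dot v=-\varphi(v)$.

Three ingredients are borrowed. Counting visits to the coupling set is the approach of [6] and goes back to [11]. Functions of the form $H_0^{-1}(t+H_0(V))$ come from [5]. Adding a multiple of the distance to the Lyapunov function is in the spirit of [7].

The next theorem shows that the rate in (2.2) cannot be improved.

**Theorem 2.3.** *Let $\varphi$ be admissible and $K>0$. In each of the following cases there are a chain on a countable space, satisfying (1)–(4) with $\ell=1$, and a point $x$ such that $\Delta_n:=W_d(P^n(x,\cdot),\pi)$ has the stated property.*

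(i) *Given $\gamma\in(0,\infty)$ and $c<1/\gamma-1/2$, the chain has exponent $\gamma$ and $\limsup_n r_c(n)\Delta_n\ge\delta\Lambda$ for some $\delta>0$. In particular, (2.2) fails if $\Lambda=\infty$.*

(ii) *Given $\gamma\in(0,\infty)$, the chain has exponent $\gamma$ and $\liminf_n G_c(n)\Delta_n>0$ for all $c<1/\gamma-1/2$.*

(iii) *Given $c<-1/2$ and positive numbers $\varepsilon_n\to0$, the metric is discrete and $\limsup_n r_c(n)\Delta_n/\varepsilon_n=\infty$. If $\Lambda<\infty$, the same holds with $c=0$.*

Theorem 2.1 and part (i), taken with $\gamma=1$ and $c=0$, give a complete answer to the question of when the total variation rate persists.

**Corollary 2.4.** *Fix an admissible $\varphi$. The estimate $W_d(P^n(x,\cdot),\pi)=O(1/r_0(n))$ holds for all chains satisfying (1)–(4) and all $x$ if and only if $\varphi(v)=O(v/\log v)$. The same equivalence holds with both $O$'s replaced by $o$.*

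We turn to continuous time. Let $(P^t)_{t\ge0}$ be a Markov semigroup such that $P^t(x,A)$ is jointly measurable in $(t,x)$. Define $D_t$ and $\gamma$ as before, allowing any real $\ell>0$ in (2.1).

**Theorem 2.5.** *Let $V\colon E\to[0,\infty)$ be measurable, and assume the following.*

1. *For an admissible $\varphi$, some $K\ge0$ and all $t\ge0$,*
$$P^tV+\int_0^tP^s(\varphi\circ V)\,ds\le V+Kt.$$
2. *$(E,d)$ is complete and separable.*
3. *There is $t_0\ge0$ such that $D_t\le d\le1$ for all $t\ge t_0$.*
4. *$L_R$ is $d$-small for $P^{t_1}$, for some $t_1>0$ and some $R$ with $\varphi(R)>2K+2\varphi(Kt_0)$.*

*Then there is a unique invariant probability measure $\pi$, and $\pi(\varphi\circ V)\le K$. For some $c$ and $C$,*
$$W_d(P^t(x,\cdot),\pi)\le C\,\frac{1+\varphi(V(x))}{r_c(t)},\qquad x\in E,\ t\ge0.\tag{2.3}$$
*If $\Lambda<\infty$, one can take $c=0$. If $t_0=0$, one can take any $c>1/\gamma$.*

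*Conversely, let $\Lambda=\infty$, $K>0$, $\gamma\in(0,\infty)$ and $c<1/\gamma$. Then (2.3) fails for some semigroup that has exponent $\gamma$ and satisfies (1)–(4) with $t_0=0$.*

When $\Lambda=\infty$ we make no claim at the critical value of $c$ itself, and we do not optimize $c$ for $t_0>0$.

## 3. Examples and applications

Below, $f\asymp g$ means that $f/g$ stays between two positive constants for large values of the argument.

### 3.1. A chain with rare long excursions

Condition (3) controls the distance between two copies only in mean. Copies at a small distance may therefore separate completely, with a probability comparable to that distance. The following chain exploits this: it first approaches equilibrium, and only afterwards starts a long excursion.

**Example 3.1.** Fix an admissible $\varphi$, $K>0$, $R>\varphi^{-1}(2K)$ and $\gamma\in(0,\infty)$. Choose $w_1>R\vee1$ with $\varphi(w_1)\le w_1/2$. Then $\varphi'\le1/2$ on $[w_1,\infty)$, so the relation
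$$w_{i+1}-\varphi(w_{i+1})=w_i$$
defines a sequence increasing to infinity. For $v\ge w_1$ put $N(v):=\max\{i:w_i\le v\}$. Let $v_j\in[w_1,\infty]$, $j\ge0$, be such that the numbers $p_j:=K/v_j$ satisfy
$$\sum_{j\ge0}p_je^{\gamma j}\le\frac{1-e^{-\gamma}}4.\tag{3.1}$$

Take $E:=\{o\}\cup\{x_j:j\ge0\}\cup\{y_i:i\ge1\}$ and set
$$|o|=0,\quad|x_j|=e^{-\gamma j},\quad|y_i|=1,\qquad V(o)=V(x_j)=0,\quad V(y_i)=w_i.$$
For $x\ne y$ let $d(x,y):=|x|\vee|y|$. This metric is complete, because a Cauchy sequence is eventually constant or converges to $o$. The transitions are as follows.

- The state $o$ is absorbing.
- From $y_i$ the chain moves to $y_{i-1}$, where $y_0:=o$.
- From $x_j$ it moves to $y_{N(v_j)}$ with probability $p_j$, and to $x_{j+1}$ otherwise.

The drift condition holds by construction. Put $\bar p_j:=\sum_{i\ge j}p_i$, and let $y\in\{o,x_{j+1},x_{j+2},\dots\}$, so that $d(x_j,y)=e^{-\gamma j}$. A chain started at $x_j$ or at $y$ visits the set $\{y_i: i\ge1\}$ with probability at most $\bar p_j$. Hence
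$$D_n(x_j,y)\le(e^{-\gamma n}+2\bar p_je^{\gamma j})\,d(x_j,y),\qquad D_n(x_j,o)\ge(1-\bar p_j)e^{-\gamma n}d(x_j,o).\tag{3.2}$$
By (3.1), $L_R$ is $d$-small for $P$ with $\rho=(1-e^{-\gamma})/2$. All other pairs of distinct points are at distance $1$, so condition (3) holds.

Since $\bar p_je^{\gamma j}\to0$, the first inequality in (3.2) gives (2.1) on every level set, with $\ell=1$, any $\lambda\in(e^{-\gamma},1)$ and small $\eta$. The second shows that (2.1) forces $\lambda\ge e^{-\gamma\ell}$. Thus the local contraction exponent equals $\gamma$.

The invariant measure is $\pi=\delta_o$. Started from $x_0$, the chain jumps from $x_j$ to $y_{N(v_j)}$ with probability at least $p_j/2$. It is then at distance $1$ from $o$ at times $j+1,\dots,j+N(v_j)$. Therefore
$$W_d(P^n(x_0,\cdot),\pi)\ge\frac K2\sum_{j:\ v_j<\infty,\ j<n\le j+N(v_j)}\frac1{v_j}.\tag{3.3}$$

### 3.2. Subexponential rates

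Let $\varphi(v)=v/(\log v)^\kappa$ for large $v$, where $\kappa>0$. Put $s_n:=((1+\kappa)n)^{1/(1+\kappa)}$, so that $r_0(n)\asymp s_n^{-\kappa}e^{s_n}$. For $\Delta_n=W_d(P^n(x,\cdot),\pi)$, the result of [2] gives $O(e^{-\delta s_n})$ for some $\delta>0$, and [6] gives this for every $\delta<1$.

If $\kappa\ge1$, then $\Lambda<\infty$, and Theorem 2.1 yields
$$\Delta_n=O(s_n^\kappa e^{-s_n}).$$

If $\kappa<1$, solving $H_c(v)=n$ shows that $\log G_c(n)$ and $\log r_c(n)$ both equal $s_n-(c+o(1))s_n^{1-\kappa}$. Hence
$$\Delta_n\le\exp\Big\{-s_n+\Big(\frac1\gamma-\frac12+o(1)\Big)s_n^{1-\kappa}\Big\},$$
and equality holds for the chain of Theorem 2.3(ii). When $\gamma<2$, that chain is slower than the total variation rate by a factor that exceeds every power of $n$.

### 3.3. Stochastic delay equations

Let $\mathcal C:=C([-\varrho,0];\mathbb R^p)$ with the supremum norm, and write $X_t(s):=X(t+s)$. Consider
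$$dX(t)=f(X_t)\,dt+\sigma(X_t)\,dW(t),\qquad X_0=x\in\mathcal C,$$
where $W$ is a Brownian motion. We make the assumptions of [2, Theorem 3.3]:

- $f$ is continuous and bounded on bounded sets, and $f(x)=f_1(x)+f_2(x(0))$ with $f_1$ bounded;
- $\sigma$ is bounded and has a bounded right inverse;
- $\langle f(x)-f(y),x(0)-y(0)\rangle^++|\sigma(x)-\sigma(y)|^2\le C\|x-y\|^2$.

We use the following fact from the proof of [2, Theorem 3.2(ii)]; see also [3, Section 3]. Under these assumptions there are $\delta\in(0,1)$ and $t_0>0$ such that the metric $d(x,y)=1\wedge(\|x-y\|/\delta)$ satisfies condition (3) of Theorem 2.5, and every set $\{(x,y):|x(0)|\vee|y(0)|\le R\}$ is $d$-small for $P^{t_0}$.

Let $\lambda_+:=\sup_{x(0)\ne0}|\sigma(x)^Tx(0)|^2/|x(0)|^2$.

**Theorem 3.2.** *Suppose in addition that $\langle f(x),x(0)\rangle\le-\varkappa$ whenever $|x(0)|$ is large enough, and that*
$$\varkappa_0:=\lambda_+^{-1}\Big(\varkappa-\tfrac12\sup_x\operatorname{Tr}\sigma(x)\sigma(x)^T\Big)>0.$$
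*Then for every $\varepsilon>0$ there is $C$ such that*
$$W_d(P^t(x,\cdot),\pi)\le C(1+|x(0)|^{2\varkappa_0})\,t^{-\varkappa_0}(\log t)^{\varkappa_0+1+\varepsilon},\qquad x\in\mathcal C,\ t\ge2.$$

The corresponding bound in [2, Theorem 3.3(ii)] is $C(1+\|x\|^{2+2\varkappa_0})t^{-\varkappa_0+\varepsilon}$.

*Proof.* Put $k:=2+2\varkappa_0$ and $V(x):=u(|x(0)|)$. Here $u\ge0$ is smooth, constant near $0$, and $u(s)=s^k(\log s)^{-\varepsilon}$ for large $s$. For large $s=|x(0)|$ we have $u''(s)>u'(s)/s>0$. The drift term in Itô's formula for $V(X_t)$ is then at most
$$-\varkappa_0\lambda_+\frac{u'(s)}s+\frac{\lambda_+}2\Big(u''(s)-\frac{u'(s)}s\Big)=\frac{\lambda_+}2s^{k-1}\big(s^{1-k}u'(s)\big)'\sim-\frac{\lambda_+k\varepsilon}2\,\frac{s^{k-2}}{(\log s)^{1+\varepsilon}}.$$
For bounded $s$ the drift term is bounded.

Take an admissible $\varphi$ equal to a small multiple of $v^{1-2/k}(\log v)^{-1-2\varepsilon/k}$ for large $v$. Then $\varphi(u(s))\asymp s^{k-2}(\log s)^{-1-\varepsilon}$, and localization and Fatou's lemma give condition (1) of Theorem 2.5. Since $\Lambda=0$, (2.3) holds with $c=0$. Finally, $H_0(u(s))\asymp s^2\log s$, so $r_0(t)\asymp(t/\log t)^{\varkappa_0}(\log t)^{-1-\varepsilon}$. ∎

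## 4. Proofs of the main results

The letter $C$ denotes constants that may change from line to line. An admissible $\varphi$ is subadditive and continuously differentiable on $(0,\infty)$. The ratio $v/\varphi(v)$ is nondecreasing and tends to infinity. In particular,
$$1\wedge\frac uv\le\frac{\varphi(u)}{\varphi(v)},\qquad u\ge0,\ v>0.\tag{4.1}$$

For a bounded, complete, separable metric $d$, optimal couplings exist, $W_d$ is a complete metric, and $W_d(\nu_1,\nu_2)$ is the supremum of $\nu_1(f)-\nu_2(f)$ over $1$-Lipschitz $f$ [13, Chapters 4–6]. Under condition (3), $P$ preserves the class of $1$-Lipschitz functions. Hence $D_n\le d$, the function $D_n$ is continuous, and
$$W_d(P^n\nu_1,P^n\nu_2)\le\int D_n\,d\alpha\quad\text{for every coupling }\alpha\text{ of }\nu_1,\nu_2.\tag{4.2}$$

**Lemma 4.1.** *Let $c\in\mathbb R$. For all sufficiently large $v$ and all $A\ge1$,*
$$H_c(Av)-H_c(v)\ge\frac{v\log A}{2\varphi(v)}.\tag{4.3}$$
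*Moreover, $H_c(v)/\log v\to\infty$, $G_c(t+1)\asymp G_c(t)$ and $r_c(t+1)\asymp r_c(t)$. If $\Lambda<\infty$, then $G_c\asymp G_0$ and $r_c\asymp r_0$.*

*Proof.* If $v$ is large and $u\ge v$, then $1+c\varphi'(u)\ge1/2$ and $\varphi(u)\le u\varphi(v)/v$. Integration gives (4.3). Letting $A\to\infty$ and then $v\to\infty$ gives $H_c(v)/\log v\to\infty$.

By (4.3), if $v$ is large, $B\ge0$ and $t\le H_c(v)+Bv/\varphi(v)$, then $G_c(t)\le e^{2B}v$. This gives $G_c(t+1)\asymp G_c(t)$. It also gives $G_c\asymp G_0$ when $\Lambda<\infty$, since then $|H_c(v)-H_0(v)|=O(\log v)=O(v/\varphi(v))$. The statements about $r_c$ follow from $\varphi(Av)\le A\varphi(v)$. ∎

We now construct the time-dependent Lyapunov function. Fix $R>\varphi^{-1}(2K)$, integers $\ell,k\ge1$, and numbers $\eta>0$ and $\mu>\ell/\theta_R$. Since $\ell/\theta_R=\ell+2K\ell/(\varphi(R)-2K)$, we can choose $b\in(2K,\varphi(R))$ and $a$ with
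$$\frac{2K\ell}{\varphi(R)-b}<a<\mu-\ell.$$
For $z\in\mathbb R$ put
$$\psi(z):=\varphi(z\vee R)-b,\qquad h(z):=\int_R^z\frac{dw}{\psi(w)},\qquad M:=\frac2\eta\big(2Kk+(2k+1)\psi(R)\big).$$
The function $h$ is a concave increasing bijection of $\mathbb R$. Its inverse $g$ is convex, with $g(0)=R$ and $g'=\psi\circ g$. For $t\ge0$ define
$$F(t,z):=\begin{cases}g(t+h(z)),&z\ge R,\\ g(t)+h(z)g'(t),&z\le R.\end{cases}$$
Choose $R_1\ge R$ such that $z-\psi(z)\ge R$ for all $z\ge R_1$, and let
$$\epsilon:=1\wedge\frac{b-2K}{2\psi(R_1)},\qquad q(s):=\epsilon\wedge\tfrac12\varphi'(g(s\vee0)),\quad s\in\mathbb R.$$
The function $q$ is nonincreasing and takes values in $[0,1]$.

**Lemma 4.2.** *The function $F(t,\cdot)$ is concave and increasing. There are $t_*,B>0$ such that for all $t\ge t_*$ and $z\ge-M$:*

(a) *$F(t,z)\ge g(t)/2$ and $F(t_*,z)\le B(1+z^+)$;*

(b) *$F\big(t+1+q(s),\,z-\varphi(z\vee R)+2K\big)\le F(t,z)$ if $s\ge h(z)$;*

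(c) *$F\big((t-a)\vee t_*,\,z+2K\ell\big)\le F(t,z)+B$ if $z\le R$;*

(d) *$F\big(t+2k,\,z-(2k+1)\psi(R)\big)\le F(t,z)$ if $z\le R$.*

*Proof.* On $[0,\infty)$ the function $(\log g')'=\varphi'\circ g$ is nonincreasing and tends to zero. For $z\ge R$ we have $\partial_zF=g'(t+h(z))/g'(h(z))$, which is therefore positive and nonincreasing in $z$. For $z\le R$ the derivative keeps its value at $R$. This proves the first assertion.

Next, $g'(t+w)/g'(t)\to1$ as $t\to\infty$, locally uniformly in $w$. Consequently,
$$\frac{F(t+w,z)-g(t)}{g'(t)}\longrightarrow w+h(z)\quad\text{as }t\to\infty,\tag{4.4}$$
uniformly for $(w,z)$ in bounded sets. In what follows we first take $t_*$ large, and then $B$ large.

Part (a) follows from $g'(t)/g(t)\to0$ and from concavity.

For (b), put $z':=z-\varphi(z\vee R)+2K=z-\psi(z)-(b-2K)$. If $z\le R_1$, concavity of $h$ gives
$$h(z)-h(z')\ge\frac{z-z'}{\psi(z)}\ge1+2\epsilon\ge1+q(s)+\epsilon,$$
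and (4.4) applies. If $z>R_1$, we bound the function $1/\psi$, which is convex on $[R,\infty)$, from below by its tangent at $z$. Since $g(s)\ge z$, this gives
$$h(z)-h(z-\psi(z))\ge1+\tfrac12\varphi'(z)\ge1+q(s).$$
Thus $F(t+1+q(s),z')\le g\big(t+1+q(s)+h(z-\psi(z))\big)\le F(t,z)$.

For (c), note that $h(z+2K\ell)-h(z)\le2K\ell/\psi(R)<a$. If $t-a\ge t_*$, then (4.4) gives the inequality even without $B$. Otherwise the left-hand side is at most $F(t_*,R+2K\ell)\le B$.

Part (d) follows from (4.4), because $h(z-(2k+1)\psi(R))=h(z)-2k-1$ for $z\le R$. ∎

The following two-point estimate is the main step.

**Lemma 4.3.** *Assume conditions (1)–(3) of Theorem 2.1. Let $R,\ell,\lambda,\eta$ be as in (2.1), and suppose that $D_k\le\eta/2$ on $L_R$ for some $k\ge1$. Let $\mu>\ell/\theta_R$ and $\beta\in(0,1/2)$. Then there is $C$ such that*
$$D_n(x,y)\le\lambda^m+C\,\frac{1+V(x)+V(y)+m}{v+m\varphi(v)}\tag{4.5}$$
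*for all $x,y\in E$, $n,m\in\mathbb Z_+$ and $v\ge1$ with $n\ge H_{-\beta}(v)+\mu m$.*

*Proof.* Put
$$U(x,y):=V(x)+V(y),\qquad Z:=U+M(d-1),\qquad\Gamma(s):=\int_0^s\frac{dw}{1+q(w+2)}.$$
Then $-M\le Z\le U$ and $1/2\le\Gamma'\le1$. For $w\ge s-1-q(s)$ we have $q(w+2)\le q(s)$, so
$$\Gamma(s-1-q(s))\le\Gamma(s)-1,\qquad s\in\mathbb R.\tag{4.6}$$

*Step 1.* Fix $T\ge0$. We claim that
$$D_n(x,y)\le\lambda^md(x,y)+\frac2{g(T)}\big(F(t,Z(x,y))+Bm\big)\tag{4.7}$$
for all $x,y\in E$, $n,m\in\mathbb Z_+$ and $t\ge t_*$ such that
$$n\ge\Gamma(T-t)+(\ell+a)m+k.\tag{4.8}$$

We use strong induction on $n$. Write $z:=Z(x,y)$. Since $D_n\le d\le1$, the claim is trivial if $m=0$ or $F(t,z)\ge g(T)/2$. Assume that neither holds. Then $s:=T-t>0$ by Lemma 4.2(a). Also $h(z)\le s$: this is clear for $z\le R$, and for $z>R$ it follows from $g(t+h(z))<g(T)$. Finally, (4.8) gives $n>\ell+k$. In particular, for $n\le\ell+k$ only the trivial cases occur.

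For $j\in\{1,\ell,k\}$ let $\alpha_j$ be an optimal coupling of $P^j(x,\cdot)$ and $P^j(y,\cdot)$, and put
$$z_j:=\int Z\,d\alpha_j=P^jV(x)+P^jV(y)+M(D_j(x,y)-1).$$
Suppose that $t'\ge t_*$ and that $(n-j,m',t')$ satisfies (4.8). Then (4.2), the induction hypothesis and Jensen's inequality give
$$D_n(x,y)\le\int D_{n-j}\,d\alpha_j\le\lambda^{m'}D_j(x,y)+\frac2{g(T)}\big(F(t',z_j)+Bm'\big).\tag{4.9}$$
We choose $(j,m',t')$ according to the position of $(x,y)$.

*Case 1: $U(x,y)>R$.* Take $(j,m',t')=(1,m,t+1+q(s))$. Condition (4.8) is preserved, by (4.6). The drift condition, subadditivity of $\varphi$ and $D_1\le d$ yield
$$z_1\le z-\varphi(U(x,y))+2K\le z-\varphi(z\vee R)+2K.$$
Now (4.7) follows from (4.9) and Lemma 4.2(b).

*Case 2: $U(x,y)\le R$ and $d(x,y)<\eta$.* Take $(j,m',t')=(\ell,m-1,(t-a)\vee t_*)$. Condition (4.8) is preserved, because $\Gamma(T-t')\le\Gamma(s)+a$. We have $D_\ell(x,y)\le\lambda d(x,y)$ and $z_\ell\le z+2K\ell$. So (4.7) follows from (4.9) and Lemma 4.2(c).

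*Case 3: $U(x,y)\le R$ and $d(x,y)\ge\eta$.* Take $(j,m',t')=(k,m,t+2k)$. Condition (4.8) is preserved, because $\Gamma'\ge1/2$. Since $D_k(x,y)\le d(x,y)-\eta/2$,
$$z_k\le z+2Kk-M\eta/2=z-(2k+1)\psi(R).$$
So (4.7) follows from (4.9) and Lemma 4.2(d). The induction is complete.

Taking $t=t_*$, we obtain
$$D_n\le\lambda^m+\frac{2B(1+U+m)}{g(T)}\quad\text{whenever }T\ge0,\ \ n\ge\Gamma(T)+(\ell+a)m+k.\tag{4.10}$$

*Step 2.* It remains to express (4.10) in terms of $\varphi$. Let $u\ge R\vee1$. For large $w$ we have $q(w)/(1+q(w))\ge\beta\varphi'(g(w))$. Hence
$$h(u)-\Gamma(h(u))=\int_2^{h(u)+2}\frac{q(w)\,dw}{1+q(w)}\ge\beta\int_0^{h(u)}\varphi'(g(w))\,dw-C=\beta\log\frac{\psi(u)}{\psi(R)}-C.$$
On $[R,\infty)$ we have $\psi\ge(1-b/\varphi(R))\varphi$, so $1/\psi-1/\varphi\le C/\varphi^2$. Moreover, $2\varphi(w)\ge\varphi(R)+w\varphi(u)/u$ for $w\in[R,u]$. Therefore
$$h(u)-H_0(u)\le C+C\int_0^\infty\frac{dw}{(\varphi(R)+w\varphi(u)/u)^2}\le\frac{Cu}{\varphi(u)}.$$
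These two estimates and (4.3) provide a constant $A\ge1$ such that, for all large $u$,
$$\Gamma(h(u))+k\le H_{-\beta}(u)+\frac{Cu}{\varphi(u)}\le H_{-\beta}(Au).$$

For $v$ in a bounded range, (4.5) holds trivially with a large $C$. For large $v$ take $u:=v/A$ and $T:=h(u)+\delta m$, where $\delta:=\mu-\ell-a>0$. Then
$$\Gamma(T)+(\ell+a)m+k\le H_{-\beta}(v)+\mu m\le n.$$
By convexity of $g$,
$$g(T)\ge u+\delta m\psi(u)\ge\big(v+m\varphi(v)\big)/C.$$
Thus (4.10) implies (4.5). ∎

**Proof of Theorem 2.1.** The bound $\gamma>0$ is immediate from condition (4).

*The two-point bound.* Suppose that Lemma 4.3 applies to $(R,\ell,\lambda,\eta)$, and let
$$c>\frac\ell{\theta_R\log(1/\lambda)}-\frac12.$$
Choose $\mu>\ell/\theta_R$ and $\beta\in(0,1/2)$ with $\mu/\log(1/\lambda)-\beta\le c$. Put
$$v:=G_c(n),\qquad m:=\Big\lfloor\frac{\log(\varphi(v)/\varphi(1))}{\log(1/\lambda)}\Big\rfloor.$$
Then $H_{-\beta}(v)+\mu m\le H_c(v)=n$ and $\lambda^m\le C/\varphi(v)$. From (4.5), the bound $D_n\le1$ and (4.1) we get
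$$\begin{aligned}D_n(x,y)&\le C\Big(1\wedge\frac{V(x)}{G_c(n)}\Big)+C\Big(1\wedge\frac{V(y)}{G_c(n)}\Big)+\frac C{r_c(n)}\\&\le C\,\frac{1+\varphi(V(x))+\varphi(V(y))}{r_c(n)}.\end{aligned}\tag{4.11}$$

By condition (4), Lemma 4.3 applies with $\lambda=1-\rho$, $\eta=2$ and $k=1$. So (4.11) holds for some $c$, and $D_k\to0$ uniformly on every level set as $k\to\infty$. It follows that Lemma 4.3 applies to *every* quadruple satisfying (2.1). Hence (4.11) holds for every $c>1/\gamma-1/2$.

*The invariant measure.* By [2, Lemma 4.1], the drift condition alone implies that $\sum_{i<j}P^i(\varphi\circ V)\le V+jK$, and that $\pi(\varphi\circ V)\le K$ for every invariant probability measure $\pi$.

Fix $x$ and let $\nu_j:=j^{-1}\sum_{i<j}P^i(x,\cdot)$. Then $\nu_j(\varphi\circ V)\le K+V(x)$ and $W_d(\nu_j,P^n\nu_j)\le n/j$. By (4.2) and (4.11), for every $n$,
$$W_d(\nu_i,\nu_j)\le\frac ni+\frac nj+C\,\frac{1+2K+2V(x)}{r_c(n)}.$$
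Thus $(\nu_j)$ is a Cauchy sequence. Its limit $\pi$ is invariant, because $W_d(P\pi,\pi)\le2W_d(\pi,\nu_j)+1/j\to0$.

Apply (4.2) to $\delta_x$ and $\pi$, and integrate the first line of (4.11) in $y$ using (4.1). This gives (2.2). The same argument applies to any invariant probability measure, which proves uniqueness.

*The cases $\Lambda<\infty$ and $\Lambda=0$.* If $\Lambda<\infty$, Lemma 4.1 lets us replace $c$ by $0$.

If $\Lambda=0$, take $v:=G_0(n)/2$ and $m:=\lceil\log v/\log(1/\lambda)\rceil$. Then $m=o(v/\varphi(v))$, so (4.3) gives $H_{-\beta}(v)+\mu m\le H_0(2v)=n$ for large $n$. By (4.5),
$$r_0(n)\,W_d(P^n(x,\cdot),\pi)\le C\,\frac{\varphi(v)}v\big(V(x)+\log v\big)+C\int\varphi(v)\Big(1\wedge\frac Vv\Big)\,d\pi.$$
The first term tends to zero. The integrand in the second tends to zero pointwise and, by (4.1), is dominated by $\varphi\circ V$. ∎

For the lower bounds we need the length of the excursions in Example 3.1.

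**Lemma 4.4.** *If $\beta>1/2$, then $N(v)\ge H_{-\beta}(v)$ for all large $v$.*

*Proof.* Fix $\beta'\in(1/2,\beta)$. The ratio $\xi_i:=\varphi(w_{i+1})/\varphi(w_i)$ lies in $[1,w_{i+1}/w_i]$ and so tends to $1$. Since $1/\varphi$ is convex and $w_{i+1}-w_i=\varphi(w_{i+1})$, for large $i$ we have
$$H_0(w_{i+1})-H_0(w_i)\le\frac{1+\xi_i}2\le1+\beta'\log\xi_i.$$
That is, $H_{-\beta'}(w_{i+1})-H_{-\beta'}(w_i)\le1$. Hence $H_{-\beta'}(v)\le H_{-\beta'}(w_{N(v)+1})\le N(v)+C$ for large $v$. It remains to note that $H_{-\beta'}(v)-H_{-\beta}(v)\to\infty$. ∎

**Proof of Theorem 2.3.** In (i) and (ii) we use Example 3.1, started at $x_0$. Given $c<1/\gamma-1/2$, choose $\beta>1/2$ and $0<a_1<a_2<1/\gamma$ with $c+\beta<a_1$. Since $0\le\log(\varphi(v)/\varphi(1))\le\log v$, Lemma 4.4 gives
$$j+N(v)\ge H_c(v)\quad\text{for all large }v\text{ and all }j\ge a_1\log v.\tag{4.12}$$

(i) Choose $u_k\uparrow\infty$ such that $\varphi(u_k)\log u_k/u_k\to\Lambda$ and the intervals $J_k:=[a_1\log u_k,a_2\log u_k]$ are disjoint. Put $v_j:=u_k$ for $j\in J_k$, and $v_j:=\infty$ for all other $j$. Then $v_j\ge e^{j/a_2}$ and $1/a_2>\gamma$, so (3.1) holds if $u_1$ is large.

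Let $n_k:=\lfloor H_c(u_k)\rfloor$. By Lemma 4.1, for large $k$ we have $a_2\log u_k<n_k/2$ and $r_c(n_k)\ge\varphi(u_k)/C$. By (4.12), every integer $j\in J_k$ contributes to (3.3) when $n_k/2\le n\le n_k$. Hence, for large $k$,
$$\Delta_n\ge\frac{K(a_2-a_1)}4\,\frac{\log u_k}{u_k},\qquad n_k/2\le n\le n_k.\tag{4.13}$$
Taking $n=n_k$ proves (i).

(ii) Put $v_j:=j^2e^{\gamma j}$ for $j\ge j_0$ and $v_j:=\infty$ for $j<j_0$. Here $j_0$ is so large that $v_{j_0}\ge w_1$ and (3.1) holds. For large $n$, let $v:=G_c(n)$ and let $j$ be the least integer with $j^2e^{\gamma j}\ge v$. Then $v\le v_j\le4e^\gamma v$ and $j\sim\gamma^{-1}\log v$, so $a_1\log v\le j<n$. By (4.12), $j+N(v_j)\ge n$. Now (3.3) gives $\Delta_n\ge K/(8e^\gamma G_c(n))$.

(iii) We use a variant of the classical residual lifetime chain. Choose $n_1<n_2<\cdots$ with $\varepsilon_{n_k}\le4^{-k}$ and $u_k:=G_c(n_k)\ge w_1\vee K$. Put $N_k:=N(2u_k)$. Take
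$$E:=\{o\}\cup\{y_{k,i}:k\ge1,\ 1\le i\le N_k\}$$
with the discrete metric, and set $V(o):=0$ and $V(y_{k,i}):=w_i$.

From $y_{k,i}$ the chain moves to $y_{k,i-1}$, where $y_{k,0}:=o$. From $o$ it moves to $y_{k,N_k}$ with probability $p_k:=2^{-k-1}K/u_k$, and stays at $o$ otherwise. Conditions (1)–(3) are clear, and (4) holds because $L_R=\{(o,o)\}$.

The invariant measure satisfies $\pi(y_{k,i})=p_k\pi(o)$, so $\pi(o)>0$. The states $y_{k,i}$ with $i\le N_k-n_k$ cannot be reached from $x=o$ in $n_k$ steps. By Lemma 4.4 and (4.3), for large $k$,
$$\Delta_{n_k}\ge(N_k-n_k)p_k\pi(o)\ge\big(H_c(2u_k)-H_c(u_k)\big)p_k\pi(o)\ge\frac{2^{-k}}{C\,r_c(n_k)}.$$
This proves the first assertion of (iii). The second follows from Lemma 4.1. ∎

**Proof of Theorem 2.5.** We pass to a skeleton chain, as in [2], but with a Lyapunov function that loses no constant factor in the drift.

*The skeleton.* If $t_0>0$, let $\tau:=t_0$. If $t_0=0$, let $\tau>0$ be any number with $\varphi(R)>2K+2\varphi(K\tau)$. Define
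$$\tilde V:=V+\tau\,\varphi\circ V,\qquad\tilde\varphi(v+\tau\varphi(v)):=\tau\varphi(v),\qquad\tilde K:=\tau(K+\varphi(K\tau)).$$
The derivative of $\tilde\varphi$ at $v+\tau\varphi(v)$ is $\tau\varphi'(v)/(1+\tau\varphi'(v))$, so $\tilde\varphi$ is admissible. For $0\le s\le\tau$, Jensen's inequality and subadditivity give
$$P^\tau(\varphi\circ V)\le P^s\big(\varphi\circ P^{\tau-s}V\big)\le P^s(\varphi\circ V)+\varphi(K\tau).$$
Integrating over $s$ and using condition (1), we obtain
$$P^\tau\tilde V\le V+\tilde K=\tilde V-\tilde\varphi\circ\tilde V+\tilde K.$$

Put $\tilde R:=R+\tau\varphi(R)$. Then $\tilde\varphi(\tilde R)>2\tilde K$, and subadditivity shows that $\{\tilde V(x)+\tilde V(y)\le\tilde R\}\subset L_R$. By condition (3), $D_{s+t}\le D_s$ for $s\ge0$ and $t\ge t_0$. So $L_R$ is $d$-small for $P^{j\tau}$ once $j\tau\ge t_0+t_1$. Theorem 2.1 therefore applies to $P^\tau$. We mark the associated objects with a tilde.

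Let $\pi$ be the unique invariant probability measure of $P^\tau$. Each $P^s\pi$ is also invariant for $P^\tau$, so $\pi$ is invariant for the semigroup. For $A>0$, invariance, Jensen's inequality and condition (1) give $\pi((\varphi\circ V)\wedge A)\le\pi((K+V/t)\wedge A)$. Letting $t\to\infty$ and then $A\to\infty$ yields $\pi(\varphi\circ V)\le K$.

*The rate.* Let $\tilde c>1/\tilde\gamma-1/2$ and $c:=\tau(1+\tilde c)$. Differentiation shows that
$$\tilde H_{\tilde c}(v+\tau\varphi(v))-\tau^{-1}H_c(v)$$
does not depend on $v$. By Lemma 4.1, $\tilde r_{\tilde c}(n)\asymp r_c(n\tau)$. For $t\ge\tau$ and $n:=\lfloor t/\tau\rfloor-1$, condition (3) and (2.2) give
$$W_d(P^t(x,\cdot),\pi)\le W_d(P^{n\tau}(x,\cdot),\pi)\le C\,\frac{1+\tau\varphi(V(x))}{r_c(t)}.$$
For $t<\tau$ the bound is trivial. This proves (2.3) for every $c>\tau/\tilde\gamma+\tau/2$. If $\Lambda<\infty$, Lemma 4.1 allows $c=0$.

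Now let $t_0=0$, and let $(R',\ell,\lambda,\eta)$ satisfy (2.1) for the semigroup. Since $D_t$ is nonincreasing in $t$, for small $\tau$ we have
$$\tilde\gamma\ge\Big(1-\frac{2K+2\varphi(K\tau)}{\varphi(R')}\Big)\frac{\log(1/\lambda)}{\lceil\ell/\tau\rceil}.$$
Hence $\liminf_{\tau\to0}\tilde\gamma/\tau\ge\gamma$, and every $c>1/\gamma$ is allowed.

*The converse.* For small $\tau>0$ define $\gamma_\tau$ by $1-e^{-\gamma_\tau}=\tau\gamma$. Since $\tau/\gamma_\tau\to1/\gamma>c$, we can fix $\tau$ with $c/\tau<1/\gamma_\tau-1/2$. Let $Q$ be the kernel constructed in the proof of Theorem 2.3(i) for the data $(\tau\varphi,\tau K,\gamma_\tau,c/\tau)$, and set
$$P^t:=e^{-t/\tau}\sum_{n\ge0}\frac{(t/\tau)^n}{n!}Q^n.$$
Since $Q^nV\le V+n\tau K$, we may differentiate term by term:
$$\frac{d}{dt}P^tV=\tau^{-1}P^t(QV-V)\le K-P^t(\varphi\circ V).$$
This gives condition (1). Conditions (3) and (4), with $t_0=0$, follow from convexity of $W_d$. Averaging (3.2) over the Poisson weights shows that the exponent is $(1-e^{-\gamma_\tau})/\tau=\gamma$. Here we also use that $W_d(\nu,\delta_o)$ is linear in $\nu$.

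For these data $n_k=\lfloor H_c(u_k)/\tau\rfloor$, so $r_c(\tau n_k)\ge\varphi(u_k)/C$. A Poisson variable with mean $n_k$ lies in $[n_k/2,n_k]$ with probability tending to $1/2$. Thus (4.13) gives
$$r_c(\tau n_k)\,W_d(P^{\tau n_k}(x_0,\cdot),\delta_o)\ge\frac{\varphi(u_k)\log u_k}{Cu_k}\longrightarrow\infty.\qquad∎$$
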